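\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Onset of non-universality in the long-range spectral fluctuations of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far spectral rigidity extends in time-reversal invariant quantum graphs with Neumann vertices and incommensurate bond lengths. For every graph with $V$ vertices of valency at least three, we prove that the number variance $\Sigma^2(L)$ is at least a constant times $L^2/(V+L)$, up to the scale set by the longest bond. Agreement with the Gaussian orthogonal ensemble therefore ends by $L\sim\sqrt{V\ln V}$, well before the limit $L\sim V$ known from interlacing. For fully connected graphs with comparable bond lengths we prove the complementary bound $\Sigma^2(L)\lesssim L^2/V+L^\varepsilon\ln^6V$, for every $\varepsilon>0$. Their spectra are thus rigid up to $L=V^{1/2}$, have a quadratically growing number variance between $V^{1/2}$ and $V$, and a Poissonian one for $V\ll L\ll V^2$. The quadratic term survives the removal of all periodic orbits that visit a bounded number of bonds. The results hold for individual graphs and do not use the diagonal approximation.
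\end{abstract}

\maketitle

\section{Introduction\label{Intro}}

Quantum graphs~\cite{KS} are a standard testing ground for the conjecture that chaotic systems have the spectral fluctuations of random matrices~\cite{BGS}. Their trace formula is exact, and graphs with Neumann vertices can be built from microwave cables~\cite{Hul}. Supersymmetry calculations predict the statistics of the Gaussian orthogonal ensemble (GOE) for large, rapidly mixing graphs~\cite{GA,PW}, although a recent review describes the conditions for universality as still lacking mathematical proof~\cite{BG}. The fully connected Neumann graph is a delicate case. With $V$ vertices and $B$ bonds, a wave leaves a bond at a rate of order $1/V\sim B^{-1/2}$, which is the border of the mixing condition of Ref.~\cite{GA}.

Dietz, Yunko, Bia{\l}ous, Bauch, {\L}awniczak and Sirko~\cite{Dietz} studied this graph for $V=6$, experimentally and numerically. They found that the number variance $\Sigma^2(L)$ departs from the GOE curve near $L=3$, and they attributed this to orbits trapped on single bonds by backscattering. They also reported that extracting short orbits does not restore the agreement. Hofmann, Lu, Kuhl and St\"ockmann~\cite{HLKS} later pointed to the interlacing with the Dirichlet spectrum, and concluded that random matrix theory can describe at most $V$ neighboring levels. Analytical results exist for Neumann star graphs~\cite{BK}. Recently, Maltsev and Osman~\cite{MO} proved the random-matrix variance of smooth mesoscopic statistics for two ensembles of graphs, with equi-transmitting and with Haar-distributed vertex matrices. Neither has Neumann vertices. To our knowledge, the scale at which large Neumann graphs lose their rigidity has not been determined.

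The aim of this article is to show that this scale is $\sqrt V$. We prove that a fully connected graph with comparable, incommensurate bond lengths obeys, for every $\varepsilon>0$ and $V\to\infty$,
\begin{equation}
\Sigma^2(L)\;\begin{cases}
\le V^{o(1)}, & 1\le L\le V^{1/2},\\
\asymp L^2/V, & V^{1/2+\varepsilon}\le L\le V,\\
=(1+o(1))\,L, & V\ll L\ll V^2 .
\end{cases}
\label{summary}
\end{equation}
Here $\asymp$ means equality up to constant factors. The lower bound holds for all Neumann graphs with valencies of at least three. A similar sequence of regimes is known from replica calculations for the Rosenzweig-Porter model~\cite{RP}.

The difficult part is the upper bound, since it requires control of all periodic orbits up to the Heisenberg time. We obtain it from a cavity recursion~\cite{AAT} for the secular matrix, whose entries have Cauchy tails as in L\'evy matrices~\cite{CB,ALY}. Several ingredients adapt earlier ideas: exact averaging as in the Lloyd model~\cite{Lloyd}, delocalization through resonances~\cite{AW}, contraction of the recursion on trees~\cite{ASW,FHS}, and concentration through exchangeability~\cite{Chatterjee}.

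In Sec.~\ref{Theory} we define the model and state the results precisely. Section~\ref{Orbits} treats the orbits confined to bonds and stars. The cavity recursion is set up in Sec.~\ref{Setup} and analyzed in Sec.~\ref{Anal}. In Sec.~\ref{Form} we deduce the upper bound, and Sec.~\ref{Concl} contains the conclusions.

\section{Quantum graphs and number variance\label{Theory}}

\subsection{Trace formula and results}

Consider a connected graph without loops or multiple bonds. Its vertices have valencies $d_v$, and its bonds have rationally independent lengths $\ell_b$ with sum $\mathcal L$. Let $P$ be the $V\times2B$ incidence matrix of vertices and bond ends, and $D=PP^T=\operatorname{diag}(d_v)$. Let $Z=\bigoplus_bz_b\sigma$, where the $2\times2$ matrix $\sigma$ exchanges the two ends of a bond. The quantum map for Neumann vertices is $U=Z(2P^TD^{-1}P-1)$, and the eigenwavenumbers $k>0$ are the zeros of $\det(1-U)$ at $z_b=e^{ik\ell_b}$~\cite{KS}. For $|z_b|<1$ we put
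\begin{equation}
F(z)=\ln\det(1-U)=-\sum_{n\ge1}\frac{\tr U^n}{n}=\sum_{\bn}c_\bn\prod_bz_b^{n_b}.
\end{equation}
The real coefficient $c_\bn$ collects all periodic orbits that traverse each bond $b$ exactly $n_b$ times. It does not depend on the lengths. The trace formula~\cite{KS} states that the counting function is $\mathcal Lk/\pi-\pi^{-1}\im F(e^{ik\ell})$, up to a constant.

The number variance $\Sigma^2(L)$ is the variance, with respect to $k$, of the number of levels in $[k,k+\pi L/\mathcal L]$. On the torus $z_b=e^{i\theta_b}$ the function $\im F$ is bounded, and it is continuous outside a closed set of measure zero. By Weyl equidistribution the average over $k$ equals the average $\av\cdot$ over independent uniform phases $\theta_b$~\cite{BarraGaspard}. Parseval's identity then gives the exact formula
\begin{equation}
\Sigma^2(L)=\frac2{\pi^2}\sum_\bn c_\bn^2\,\sin^2\Big(\frac{\pi L}{2\mathcal L}\sum_bn_b\ell_b\Big).
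\label{exact}
\end{equation}

We shall prove four statements. We write $L_b=L\ell_b/\mathcal L$, and $\{\cdot\}$ for the fractional part.

(i) If all valencies are at least $d_{\min}\ge3$ and $L\le\mathcal L/(2\ell_{\max})$, then
\begin{equation}
\Sigma^2(L)\ge\frac2{\pi^2}\Big(1-\frac2{d_{\min}}\Big)^4\frac{L^2}{V+L}.
\label{lower}
\end{equation}

(ii) For every graph and every $L$, with an absolute constant $C$,
\begin{equation}
|\Sigma(L)-\Sigma_D(L)|\le C\sqrt V,\qquad\Sigma_D^2(L)=\sum_b\{L_b\}(1-\{L_b\}).
\label{dirichlet}
\end{equation}

(iii) For a fully connected graph with $\ell_{\max}/\ell_{\min}\le\vartheta$, every $\varepsilon>0$ and every $L\ge1$,
\begin{equation}
\Sigma^2(L)\le C_{\varepsilon,\vartheta}\Big(\frac{L^2}V+L^\varepsilon\ln^6V\Big).
\label{upper}
\end{equation}

(iv) For the same graphs and any fixed $p\ge2$, delete from the trace formula all orbits that visit fewer than $p$ different bonds. What remains of Eq.~(\ref{exact}) is at least $c_{p,\vartheta}L^2/V$ for all $L\le V$, once $V$ is large.

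Here $\Sigma_D^2$ is the number variance of the decoupled Dirichlet bonds~\cite{HLKS}. For $L\ll B/\vartheta$ it equals $L-\sum_bL_b^2=(1+o(1))L$. Thus (i)--(iii) imply Eq.~(\ref{summary}). Since $\Sigma_D^2\le L$, they also give $\Sigma^2(L)\asymp L^2/(V+L)$ in the whole range $V^{1/2+\varepsilon}\le L\le B/(2\vartheta)$.

\subsection{Vertex Green function}

From $1-U=1+Z-2ZP^TD^{-1}P$ one finds
\begin{equation}
\det(1-U)=\frac{\det M}{\det D}\prod_b(1-z_b^2),\qquad M=P\,\frac{1-Z}{1+Z}\,P^T .
\end{equation}
The matrix $M$ is complex symmetric. The bond $b=\{u,v\}$ contributes to $\re M$ a positive $2\times2$ block with eigenvalues $(1-|z_b|^2)/|1\pm z_b|^2$ and eigenvectors $(e_u\pm e_v)/\sqrt2$. The Green function $g=M^{-1}$ satisfies
\begin{equation}
\re g=g^\dagger(\re M)\,g .
\label{ward}
\end{equation}

To \emph{cut} a bond means to set $z_b=0$, which replaces it by two open leads and its block by the identity. Let $F^\circ$ and $g^\circ$ refer to the graph with $b$ cut. Let $J$ be the $V\times2$ matrix with columns $e_u,e_v$, and put $g_b^\circ=J^Tg^\circ J$ and $R=2g_b^\circ-1$. Equation~(\ref{ward}) gives $\re g_b^\circ\ge g_b^{\circ\dagger}g_b^\circ$, that is, $\|R\|\le1$. Restoring the bond is a perturbation of rank two, and
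\begin{equation}
F-F^\circ=\ln\det(1-z_bR\sigma),\qquad g-g^\circ=2z_b\,g^\circ J\sigma(1-z_bR\sigma)^{-1}J^Tg^\circ .
\label{cut}
\end{equation}

Two facts about a function $f$ holomorphic in the $z_b$ will be used repeatedly. First, averaging $f$ over the phase of $z_b$ is the same as cutting $b$. Hence $\av g=D^{-1}$, and cutting bonds cannot increase $\av{|f|^2}$. Second, if $\re f\ge0$ and $f(0)>0$, then
\begin{equation}
\Prob(|f|\ge t)\le2f(0)/t .
\label{weak}
\end{equation}
Indeed, $\re[f/(t+f)]$ is non-negative, is at least $1/2$ where $|f|\ge t$, and has mean at most $f(0)/t$.

Below, $c$ and $C$ denote positive constants that may change from line to line, and $X\lesssim Y$ means $X\le CY$.

\section{Periodic orbits confined to bonds and stars\label{Orbits}}

We begin with statement (i). If all bonds except $b=\{u,v\}$ are cut, then $F=\ln[1-(1-2/d_u)(1-2/d_v)z_b^2]$. These are the orbits singled out in Ref.~\cite{Dietz}. With $\varrho_b=(1-2/d_u)^2(1-2/d_v)^2$, their contribution to Eq.~(\ref{exact}) is
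\begin{equation}
\frac2{\pi^2}\sum_{n\ge1}\frac{\varrho_b^n}{n^2}\sin^2(\pi nL_b).
\end{equation}
For $n\le N=\lfloor1/(2L_b)\rfloor$ we have $\sin^2(\pi nL_b)\ge4n^2L_b^2$. The inequality $\varrho^N\le[1+N(1-\varrho)]^{-1}$ gives $\sum_{n=1}^N\varrho^n\ge\varrho/(N^{-1}+1-\varrho)$. Furthermore, $N^{-1}\le4L_b$ and $1-\varrho_b\le4\tau_b$, where $\tau_b=1/d_u+1/d_v$. So the bond contributes at least $(2\varrho_b/\pi^2)L_b^2/(\tau_b+L_b)$. All other terms of Eq.~(\ref{exact}) are non-negative. Since $\sum_bL_b=L$ and $\sum_b\tau_b=V$, the Cauchy-Schwarz inequality yields Eq.~(\ref{lower}).

For statement (ii), let $F_D=\sum_b\ln(1-z_b^2)$. Its coefficients, inserted in Eq.~(\ref{exact}), give $\Sigma_D^2$. By the triangle inequality it suffices to show $\av{|F-F_D|^2}\lesssim V$, uniformly for $|z_b|<1$. Start with all bonds cut and restore them one at a time. The increments of $F-F_D$ are orthogonal, as in Ref.~\cite{ES}. By Eq.~(\ref{cut}), the increment at $b$ has a mean square over $\theta_b$ of at most
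\begin{equation}
\sum_{n\ge1}\frac{|\tr(R\sigma)^n-\tr(-\sigma)^n|^2}{n^2}\le16\sum_{n\ge1}\min\big(\|g_b^\circ\|^2,n^{-2}\big)\lesssim\|g_b^\circ\| .
\end{equation}
Let $N_v$ be the number of cut bonds at $v$ just before this step. Then $\re M\ge\operatorname{diag}(N_v)$, and Eq.~(\ref{ward}) gives $\av{|g_{uv}^\circ|^2}\le1/(d_uN_v)$ for all $u,v\in b$. As $g^\circ$ is symmetric, it follows that $\av{\|g_b^\circ\|}\lesssim\sum_{v\in b}(d_vN_v)^{-1/2}$. During the process $N_v$ takes each value $1,\dots,d_v$ once. The total is therefore $O(V)$, as required.

For statement (iv), let $d=V-1$ and cut all bonds except $p$ that meet at one vertex. A wave returns from the far end of bond $j$ with the factor $-t_j$, where $t_j=(1-2/d)z_j^2$. Hence
\begin{equation}
F=\sum_{j=1}^p\ln(1-t_j)+\ln\Big(1+\frac2d\sum_{j=1}^p\frac{t_j}{1-t_j}\Big).
\end{equation}
If all $n_j\ge1$, the coefficient of $\prod_jt_j^{n_j}$ is
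\begin{equation}
\sum_{k_1,\dots,k_p\ge1}(-1)^{|k|+1}(|k|-1)!\,\Big(\frac2d\Big)^{|k|}\prod_j\frac1{k_j!}\binom{n_j-1}{k_j-1},\qquad|k|=\sum_jk_j .
\end{equation}
The term $|k|=p$ has modulus $(p-1)!\,(2/d)^p$. Relative to it, the terms with $|k|=p+s$ add up to at most $\binom{p+s-1}s(2n/d)^s$, where $n=\sum_jn_j$. For $n\le d/(6p)$ the sum of these bounds over $s\ge1$ is $(1-2n/d)^{-p}-1\le1/2$. The corresponding $|c_\bn|$ is then at least $c_pd^{-p}$.

Now take all $n_j\in[ad/2,ad]$, with $a>0$ small in terms of $p$ and $\vartheta$. For $L\le V$ the sine in Eq.~(\ref{exact}) is then of order $L/V$. There are of order $V^{p+1}$ stars and $V^p$ choices of the $n_j$. Together they contribute at least a constant times $V^{2p+1}V^{-2p}(L/V)^2=L^2/V$, which proves (iv).

\section{Cavity setup\label{Setup}}

From now on the graph is fully connected, $d=V-1$, and $V$ may be assumed large. Because the $c_\bn$ do not depend on the lengths, we are free to study $F$ at
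\begin{equation}
z_b=e^{i\theta_b-w},\qquad\re w>0 .
\end{equation}
All distributions are then invariant under permutations of the vertices. Unless stated otherwise, functions are evaluated at a real point $w=\eta$, and a dot denotes $\eta\,\partial_w$. We put
\begin{equation}
\lambda=d\eta\in[1/d,1],\qquad\Delta=\frac1{d\lambda},\qquad G=d\,g,\qquad\gamma_u=\re G_{uu}.
\end{equation}
Note that $\av{\gamma_u}=1$ and $\Delta\ge1/d$.

Let $\mathbb D$ be the disc $|w-\eta|\le\eta/2$. If $f(w)$ is holomorphic with $\re f>0$ in the right half plane, the Schwarz-Pick lemma gives
\begin{equation}
|\dot f|\le\re f,\qquad\re f(\eta/2)\ge\tfrac12\re f(\eta),\qquad|f(w)|\le2|f(\eta)|\ \text{ on }\mathbb D .
\label{pick}
\end{equation}

\subsection{Second moments and the effect of cuts}

With any set of bonds cut, we claim that
\begin{equation}
\av{|G_{uv}|^2}\lesssim\Delta\ln^2V\quad(u\ne v),\qquad\av{|G_{uu}|^2}\lesssim d\Delta\ln^2V .
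\label{second}
\end{equation}
It suffices to treat the uncut graph. For each bond and each sign, keep the projector on $(e_u\pm e_v)/\sqrt2$ if $|1\pm e^{i\theta_b}|\le d^{-1}\ln^2V$. The associated eigenvalue in $\re M$ is then at least $c\lambda d/\ln^4V$. The sum of the kept projectors has mean $\mu_0$ times the identity, with $\mu_0\asymp\ln^2V$.

The matrix Chernoff bound~\cite{Tropp} states that a sum of independent positive semidefinite $V\times V$ matrices of norm at most one, with mean $\mu_0$ times the identity, has an eigenvalue below $\mu_0/2$ with probability at most $Ve^{-\mu_0/8}$. Outside this event $\re M\gtrsim\lambda d/\ln^2V$, and Eq.~(\ref{ward}) gives $\sum_v|G_{uv}|^2\lesssim\gamma_u\lambda^{-1}\ln^2V$. The exceptional event does not matter, because $\re M\gtrsim\lambda$ and hence $\|G\|\lesssim d^2$ always hold. Averaging and using the permutation symmetry proves Eq.~(\ref{second}).

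The same bounds hold for all $w$ with $\re w\in[\eta/4,2\eta]$. By Cauchy's formula they also hold for $\dot G_{uv}$ and for $\sup_{\mathbb D}|G_{uv}|$.

Next we estimate the effect of a cut. For a unit vector $x$, the function $x^\dagger(1-z_bR\sigma)^{-1}x$ has positive real part, equals one at $z_b=0$, and is $O(d^2)$. By Eq.~(\ref{weak}) and polarization, the mean of $\|(1-z_bR\sigma)^{-1}\|$ over $\theta_b$ is $O(\ln V)$. Equation~(\ref{cut}) therefore gives
\begin{equation}
\av{|G_{ij}-G_{ij}^\circ|}\lesssim\frac{\ln V}d\sum_{u\in b}\av{|G_{iu}^\circ|^2+|G_{uj}^\circ|^2}\lesssim\Delta\ln^3V .
\label{onecut}
\end{equation}
If $b$ contains neither $i$ nor $j$, the bound is smaller by a factor $d$.

The \emph{cavity} is the graph with all $d$ bonds at vertex $1$ cut. We denote its Green function on the vertices $j\ge2$ by $\tilde G$. Cutting these bonds one at a time, we obtain
\begin{equation}
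\av{|G_{jj}-\tilde G_{jj}|}\lesssim\Delta\ln^3V .
\label{starcut}
\end{equation}
By Cauchy's formula, Eqs.~(\ref{onecut}) and~(\ref{starcut}) also hold for the dotted quantities.

\subsection{The recursion}

We write $\av\cdot_\star$ for the average over the phases of the bonds $\{1,j\}$ at fixed cavity. The matrix $2\tilde G/d-1$ is a contraction by Eq.~(\ref{ward}). Let $r_j$ be its diagonal entries, and let $W_{ij}=z_{1i}(2\tilde G/d-1)_{ij}z_{1j}$. The Schur complement of $M$ at vertex $1$ reads
\begin{equation}
\frac1{G_{11}}=-1+\frac2d\sum_{i,j\ge2}[(1+W)^{-1}]_{ij}.
\end{equation}
Keeping only the diagonal entries $W_j=z_{1j}^2r_j$ of $W$ turns the right-hand side into
\begin{equation}
\Xi=\sum_{j\ge2}\xi_j,\qquad\xi_j=\frac1d\,\frac{1-W_j}{1+W_j}.
\end{equation}
At fixed cavity the $\xi_j$ are independent. We put $a_j=\re\xi_j>0$ and $A=\sum_ja_j$. Since $\av{\xi_j}_\star=1/d$ for every $w$,
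\begin{equation}
\av{a_j}_\star=1/d,\qquad\av{\dot\xi_j}_\star=0 .
\label{lloyd}
\end{equation}

The \emph{width} of branch $j$ is $\beta_j=d(1-|W_j|^2)/4$. It depends only on the cavity. With $\beta_j^0=d(1-|r_j|^2)/4=\re\tilde G_{jj}-|\tilde G_{jj}|^2/d$, Eqs.~(\ref{second}) and~(\ref{starcut}) give
\begin{equation}
\max(\beta_j^0,\lambda/2)\le\beta_j\le\beta_j^0+\lambda,\qquad\av{|\beta_j^0-\gamma_j|}\lesssim\Delta\ln^3V .
\label{width}
\end{equation}
The variables $y_j=(d/2)\arg(-W_j)$ are independent and uniform on $[-\pi d/2,\pi d/2]$. Since $|1-\zeta|\asymp1-|\zeta|^2+|\arg\zeta|$ in the unit disc,
\begin{equation}
\alpha_j:=\frac1{d|1+W_j|}\asymp\frac1{\beta_j+|y_j|},\qquad|\xi_j|\le2\alpha_j,\qquad a_j=4\beta_j\alpha_j^2 .
\label{sizes}
\end{equation}
In particular, $\av{\alpha_j}_\star\lesssim d^{-1}\ln V$.

To control the error $\mathcal E=1/G_{11}-\Xi$, define
\begin{equation}
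\Lambda=\sum_j\alpha_j,\qquad\chi^2=\sum_{i\ne j}\alpha_i\alpha_j\sup_{\mathbb D}|\tilde G_{ij}|^2,\qquad\bar\chi^2=\frac1{d^2}\sum_{i\ne j}\sup_{\mathbb D}|\tilde G_{ij}|^2 .
\end{equation}
Write $1+W=H(1+E)H$ with $H=\operatorname{diag}(1+W_j)^{1/2}$. By Eq.~(\ref{pick}), $|1+W_j(w)|^{-1}\le2d\alpha_j$ on $\mathbb D$. So the Hilbert-Schmidt norm of $E$ is at most $4\chi$ there. The Neumann series and Cauchy's formula give
\begin{equation}
|\mathcal E|+|\dot{\mathcal E}|\lesssim\Lambda\chi\qquad\text{if }\chi\le1/8 .
\label{error}
\end{equation}
Moreover,
\begin{equation}
\av\Lambda_\star\lesssim\ln V,\qquad\av{\chi^2}_\star\lesssim\bar\chi^2\ln^2V,\qquad\av{\bar\chi^2}\lesssim\Delta\ln^2V .
\label{errormoments}
\end{equation}

Finally, we single out one branch $j$. Put $\Xi^\circ=\Xi-\xi_j$, $A^\circ=A-a_j$ and
\begin{equation}
r^\circ=\frac{1-d\,\Xi^\circ}{1+d\,\Xi^\circ},\qquad\beta^\circ=\frac d4(1-|r^\circ|^2)=\frac{A^\circ}{|\Xi^\circ+1/d|^2}.
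\end{equation}
None of these depends on $\theta_{1j}$. Direct substitution gives
\begin{equation}
\Xi=\frac{(1+d\,\Xi^\circ)(1-W_jr^\circ)}{d(1+W_j)},\qquad\frac{a_j}{|\Xi|^2}=\frac{4\beta_j}{|1+d\,\Xi^\circ|^2\,|1-W_jr^\circ|^2}.
\label{branch}
\end{equation}
The mean of $|1-W_jr^\circ|^{-2}$ over $\theta_{1j}$ is $(1-|W_jr^\circ|^2)^{-1}$. Hence
\begin{equation}
d\,\Big\langle\frac{a_jA^\circ}{|\Xi|^2}\Big\rangle_{\theta_{1j}}=\omega(\beta_j,\beta^\circ):=\Big(\frac1{\beta_j}+\frac1{\beta^\circ}-\frac4d\Big)^{-1}\le\min(\beta_j,\beta^\circ).
\label{flux}
\end{equation}
We also note that $\av{\beta^\circ}_\star\le\av{\re(\Xi^\circ+1/d)^{-1}}_\star=1$.

\section{Analysis of the cavity recursion\label{Anal}}

Our goal is to show that $q_u=\dot G_{uu}/\gamma_u$, whose modulus is at most one, is small in mean square. We proceed in three steps.

\subsection{A finite fraction of the branches is open\label{Open}}

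\emph{There is an absolute constant $c>0$ such that, outside a set of cavities of probability $O(\Delta\ln^6V)$, at least $cd$ of the widths $\beta_j$ exceed $c$.}

For a small constant $m$, let $\varphi(\gamma)=\min(\gamma/m,\sqrt\gamma,1)$. This function is increasing, concave and Lipschitz, and $\psi(\gamma)=\varphi(\gamma)/\gamma$ is decreasing. Put $\gamma^*=\re(1/\Xi)=A/|\Xi|^2$. We first show that, for sufficiently small $m$,
\begin{equation}
\frac1d\sum_j\varphi(\beta_j)\ge\frac m4\quad\Longrightarrow\quad\av{\varphi(\gamma^*)}_\star\ge4m .
\label{gain}
\end{equation}
In this argument probabilities are taken at fixed cavity, and constants are independent of $m$.

Suppose that $\av{\varphi(\gamma^*)}_\star<4m$. Then $\gamma^*\le1600m^2$ with probability at least $0.9$. Fix $j$ and apply Eq.~(\ref{weak}) to $\Xi$, $\Xi^\circ$ and $1/\Xi^\circ$. It follows that the event
\begin{equation}
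A^\circ\le Cm^2,\qquad1/40\le|\Xi^\circ|\le40
\end{equation}
has probability at least $1/2$. This event is independent of $\theta_{1j}$, and on it $\beta^\circ\lesssim m^2$.

Let $y=(d/2)\arg(W_jr^\circ)$, which is uniform on $[-\pi d/2,\pi d/2]$, and abbreviate $\beta=\beta_j$ and $\hat\beta=\beta+m^2$. We have $|1+W_j|\le|1-W_jr^\circ|+|1+r^\circ|$ and $|1+r^\circ|\lesssim1/d$. So Eq.~(\ref{branch}) gives $1/|\Xi|\lesssim1+(\beta+|y|)^{-1}$ and
\begin{equation}
s_j:=\frac{a_j}{|\Xi|^2}\asymp\frac\beta{(\beta+\beta^\circ+|y|)^2},\qquad\gamma^*=s_j+\frac{A^\circ}{|\Xi|^2}\lesssim\frac{\hat\beta}{(\beta+|y|)^2}+m^2 .
\end{equation}

If $\beta\le1/m$, consider the range $2\max(\hat\beta,\hat\beta^{1/2})\le y\le\hat\beta^{1/2}/m$. There $s_j\gtrsim\beta/y^2$ and $\gamma^*\lesssim\hat\beta/y^2\in[m^2,1]$, so that $\psi(\gamma^*)\gtrsim y/\hat\beta^{1/2}$. Consequently
\begin{equation}
\int s_j\,\psi(\gamma^*)\,dy\gtrsim\frac\beta{\hat\beta^{1/2}}\ln\frac1m\gtrsim\varphi(\beta)\ln\frac1m .
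\end{equation}
If $\beta>1/m$, consider $|y|\le\beta$. There $s_j\gtrsim1/\beta$ and $\gamma^*\lesssim m$. The integral is at least $cm^{-1/2}$, and the same lower bound follows.

Since $\varphi(\gamma^*)=\sum_js_j\psi(\gamma^*)$, the hypothesis of Eq.~(\ref{gain}) now yields $\av{\varphi(\gamma^*)}_\star\gtrsim m\ln(1/m)$. For small $m$ this is a contradiction. We fix such an $m$, and Eq.~(\ref{gain}) is proved.

Now suppose that $\bar\chi^2\le c_1/\ln^4V$, with $c_1$ small in terms of $m$. This fails with probability $O(\Delta\ln^6V)$. We use Eq.~(\ref{error}), Markov's inequality with Eq.~(\ref{errormoments}), and Eq.~(\ref{weak}) for $1/\Xi$. They show that $|G_{11}-1/\Xi|\le m^2/2$ with conditional probability at least $1-m/2$. For these cavities the hypothesis of Eq.~(\ref{gain}) implies $\av{\varphi(\gamma_1)}_\star\ge3m$.

Consider the empirical means
\begin{equation}
\mu=\frac1V\sum_u\varphi(\gamma_u),\qquad\tilde\mu=\frac1d\sum_{j\ge2}\varphi(\beta_j^0).
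\end{equation}
By Eq.~(\ref{width}), $\av{|\mu-\tilde\mu|}\lesssim\Delta\ln^3V$. Let $h$ be a Lipschitz function with $0\le h\le1$ that equals one on $[m/2,m]$ and vanishes outside $[m/4,2m]$. The permutation symmetry gives
\begin{equation}
\av{\varphi(\gamma_1)h(\mu)}=\av{\mu\,h(\mu)}\le2m\av{h(\mu)}.
\end{equation}
Replace $\mu$ by $\tilde\mu$ on the left, and average first at fixed cavity. The left side is then seen to be at least $3m\av{h(\mu)}-O(\Delta\ln^6V)$. Therefore
\begin{equation}
\Prob(m/2\le\mu\le m)\lesssim\Delta\ln^6V .
\label{gap}
\end{equation}
If $\lambda\ge1/2$, then all $\beta_j\ge1/4$ and the hypothesis of Eq.~(\ref{gain}) always holds. In that case we may take $h=1$ on $[0,m]$, and we obtain the same bound for $\Prob(\mu\le m)$.

By Eq.~(\ref{pick}) and concavity, $\mu(\eta/2)\ge\mu(\eta)/2$ at fixed phases. Follow the scales $\eta,2\eta,4\eta,\dots$ until $\lambda$ lies in $[1/2,1]$. If $\mu(\eta)<m$, then either $\mu<m$ at the last scale, or $\mu\in[m/2,m]$ at one of the others. The bounds~(\ref{gap}) form a geometric series, so $\Prob(\mu<m)\lesssim\Delta\ln^6V$. The same then holds for $\Prob(\tilde\mu<m/2)$. Finally, $\tilde\mu\ge m/2$ forces $\beta_j\ge\beta_j^0\ge m^2/4$ for at least $md/4$ branches. This proves the claim.

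\subsection{Bounds on the Green function\label{Tails}}

Fix $0<\varepsilon<1/10$, and put
\begin{equation}
\nu=\lambda^2+\Delta\ln^6V,\qquad\kappa=\nu^{-\varepsilon}\le d^\varepsilon,\qquad N_0=\lceil1/\varepsilon\rceil .
\end{equation}
We assume that $\nu$ is below a small threshold depending on $\varepsilon$, so that $\kappa$ is large. We write $O^*(X)$ for a quantity bounded by $C_\varepsilon\kappa^CX$, where the exponent $C$ is absolute. An event is called \emph{rare} if its probability is $O^*(\nu)$. Both $\kappa^{-N_0}$ and $e^{-c\sqrt\kappa}$ are $O^*(\nu)$.

\emph{Outside a rare event, for all $i$ and $k$,}
\begin{equation}
A-a_i-a_k\ge\kappa^{-1},\qquad|\Xi|\le\kappa^8,\qquad\Lambda\le\kappa^8\ln V,\qquad\kappa^{-6}\le\gamma_1\le|G_{11}|\le2\kappa .
\label{good}
\end{equation}

For the first inequality, divide the $cd$ open branches of Sec.~\ref{Open} into three groups of comparable size. An open branch satisfies $\av{1-e^{-\kappa a_j}}_\star\gtrsim\sqrt\kappa/d$. This follows from Eq.~(\ref{sizes}) by integrating over $|y_j|\le\sqrt{\kappa\beta_j}$ if $\beta_j\le\kappa$, and over $|y_j|\le\beta_j$ otherwise. By independence, the sum of the $a_j$ over a group is below $1/\kappa$ with probability at most $e^{1-c\sqrt\kappa}$. Omitting two terms leaves one group intact.

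Call a branch \emph{resonant} if $|y_j|\le1/\kappa$. The expected number of resonant branches is $O(1/\kappa)$, so it is rare to have more than $N_0$ of them.

For the non-resonant branches, $\xi_j$ and $\alpha_j$ are $O(\kappa)$, and the variances of their contributions add up to $O(\kappa)$. Their contribution to $\Xi$ has its mean in $[0,1]$, because $y_j\to-y_j$ conjugates $\xi_j$. By Bernstein's inequality, outside an event of probability $O(e^{-c\kappa})$ they contribute at most $\kappa^2$ to $|\Xi|$ and at most $C\ln V+\kappa^2$ to $\Lambda$. By Eq.~(\ref{errormoments}), the event $\chi\ln V>\kappa^{-10}$ is also rare. We discard all these events.

Let $\Pi(t)=\Prob(\gamma_1<t)$ and $\kappa^{-7}\le t\le\kappa^{-5}$. By Eq.~(\ref{width}), the probability that some resonant branch has $\beta_j<t$ is at most
\begin{equation}
C\kappa^{-1}\Prob(\beta_2<t)\le C\kappa^{-1}\Pi(2t)+O^*(\nu).
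\label{narrow}
\end{equation}
If there is no such branch, Eq.~(\ref{sizes}) gives $\alpha_j\lesssim1/t$ and $|\xi_j|^2\le A/t$ for each resonant one. Then the second and third inequalities of Eq.~(\ref{good}) hold, and $|\Xi|\le\kappa^2+N_0\sqrt{A/t}$. Hence
\begin{equation}
\gamma^*\gtrsim\min(A\kappa^{-4},\,tN_0^{-2})\ge tN_0^{-2}.
\end{equation}
Equation~(\ref{error}) gives $|\mathcal E|\lesssim\kappa^{-2}$, so $|\mathcal E|\le A/2$. It follows that $|G_{11}|\le2\kappa$ and $\gamma_1\ge\frac29\gamma^*\ge c_\varepsilon t$. We have thus shown that
\begin{equation}
\Pi(c_\varepsilon t)\le C\kappa^{-1}\Pi(2t)+O^*(\nu).
\end{equation}
Iterate this $N_0$ times, starting from $t=\kappa^{-5}$. The argument decreases only by a factor depending on $\varepsilon$, so $\Pi(\kappa^{-6})=O^*(\nu)$. For $t=\kappa^{-7}$ the event in Eq.~(\ref{narrow}) is therefore rare, and Eq.~(\ref{good}) follows.

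We call a random variable $X$ \emph{small} if $\av{\min(|X|,1)^2}=O^*(\nu)$. Sums of small variables are small. Smallness is preserved under multiplication by $\kappa^C$ and under changes on a rare event, and for small $X$ the event $|X|>\kappa^{-C}$ is rare. The constants $\lambda$ and $1/d$ are small, and so are the differences in Eqs.~(\ref{onecut}) and~(\ref{starcut}) and their derivatives. By Eqs.~(\ref{error}), (\ref{errormoments}) and~(\ref{good}), $\mathcal E$ and $\dot{\mathcal E}$ are small as well.

\subsection{Variation of the Green function with frequency\label{Contr}}

\emph{The mean square $Q=\av{|q_1|^2}$ satisfies $Q=O^*(\nu)$.}

Put $x_j=\dot\xi_j/a_j$, and let $x^{(j)}=\sum_{i\ne j}a_ix_i/(A-a_j)$. All these numbers lie in the closed unit disc. Differentiating $\xi_j$ gives
\begin{equation}
|x_j|=e^{-2\eta}\,|\dot{\tilde G}_{jj}-\lambda r_j|/\beta_j ,
\label{modulus}
\end{equation}
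which depends only on the cavity.

From here on $\Xi^\circ$, $A^\circ$ and $\beta^\circ$ refer to the branch $j=2$, so that $x^{(2)}=\dot\Xi^\circ/A^\circ$. We claim that the four differences
\begin{equation}
\beta_2-\gamma_2,\qquad|x_2|-|q_2|,\qquad\beta^\circ-\gamma_1,\qquad|x^{(2)}|-|q_1|
\label{four}
\end{equation}
are small. For the first two, use Eqs.~(\ref{starcut}), (\ref{width}) and~(\ref{modulus}), and the bounds $\kappa^{-6}\le\gamma_2\le2\kappa$, which hold outside a rare event by symmetry.

For the last two, note that $|\dot\xi_2|\le|\xi_2|$ and $\av{|\xi_2|}\lesssim d^{-1}\ln V$. Thus $1/G_{11}-\Xi^\circ=\mathcal E+\xi_2$ and its derivative are small. Outside a rare event, $\Xi^\circ$ and $Y=1/G_{11}$ both have real part at least $1/(2\kappa)$. The claim follows from $\gamma_1=\re Y/|Y|^2$ and $|q_1|=|\dot Y|/\re Y$.

We now estimate in two ways the mean of
\begin{align}
\Gamma&=\frac1{|\Xi|^2}\sum_ja_j(A-a_j)\big(|x_j|^2-|x^{(j)}|^2\big)\nonumber\\
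&=\frac1{|\Xi|^2}\sum_{i<k}a_ia_k|x_i-x_k|^2\sum_{j\ne i,k}\frac{a_j}{A-a_j}.
\label{Gamma}
\end{align}
The second form follows by inserting the formula for the variance of a weighted mean,
\begin{equation*}
(A-a_j)|x^{(j)}|^2=\sum_{i\ne j}a_i|x_i|^2-\frac1{A-a_j}\sum_{i<k;\ i,k\ne j}a_ia_k|x_i-x_k|^2 .
\end{equation*}

For the lower bound we use the second form, which is non-negative. By Eq.~(\ref{good}), $\Gamma\ge\kappa^{-25}\Gamma'$ outside a rare event, where
\begin{equation}
\Gamma'={\sum_{i<k}}'a_ia_k|x_i-x_k|^2 .
\end{equation}
The prime restricts the sum to the $n'$ branches with $\beta_i\ge\kappa^{-7}$. At fixed cavity, $A'=\sum'a_i$ has independent non-negative terms of size $O(\kappa^7)$ and mean at most one. So $\Prob(A'>s\kappa^8)\lesssim e^{-c\kappa s}$ for $s\ge1$. Since $\Gamma'\le2A'^2$, a rare event contributes only $O^*(\nu)$ to $\av{\Gamma'}$.

By Eq.~(\ref{lloyd}), $\av{a_i}_\star=1/d$ and $\av{a_ix_i}_\star=0$. Therefore
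\begin{equation}
\av{\Gamma'}_\star=\frac{n'-1}{d^2}{\sum_i}'|x_i|^2 .
\end{equation}
The events $n'<cd$ and $\beta_2<\kappa^{-7}$ are rare. So $\av{\Gamma'}\ge c\av{|x_2|^2}-O^*(\nu)$, and with Eq.~(\ref{four}) we obtain
\begin{equation}
Q=O^*\big(\av\Gamma+\nu\big).
\label{Qlow}
\end{equation}

For the upper bound we use the first form. The $d$ terms have equal means, and neither $|x_2|$ nor $x^{(2)}$ depends on $\theta_{12}$. Equation~(\ref{flux}) therefore gives
\begin{equation}
\av\Gamma=\big\langle\omega(\beta_2,\beta^\circ)\,(|x_2|^2-|x^{(2)}|^2)\big\rangle .
\end{equation}
A rare event contributes $O^*(\nu)$ to this mean. Indeed, $\omega\le3\kappa$ unless $\beta_2>3\kappa$. The latter is a rare event that depends only on the cavity, and on it we use $\av\omega_\star\le\av{\beta^\circ}_\star\le1$.

We may thus assume that $\kappa^{-6}\le\gamma_1,\gamma_2\le2\kappa$ and that the differences~(\ref{four}) are below $\kappa^{-7}$ in modulus. Let $X$ be the sum of their moduli. Up to an error $O^*\big(X(|q_1|+|q_2|+X)\big)$, the integrand then equals
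\begin{equation}
\omega(\gamma_2,\gamma_1)\,(|q_2|^2-|q_1|^2).
\end{equation}
This expression changes sign when the vertices $1$ and $2$ are exchanged. Its mean over the symmetric event $\kappa^{-6}\le\gamma_1,\gamma_2\le2\kappa$ is exactly zero, and it is bounded by $2\kappa$ there. By the Cauchy-Schwarz inequality we conclude that $\av\Gamma=O^*(\sqrt{Q\nu}+\nu)$. Together with Eq.~(\ref{Qlow}) this gives $Q=O^*(\nu)$.

\section{Form factor and number variance\label{Form}}

Let $T_n=\av{|\tr U^n|^2}$ for $|z_b|=1$, so that $T_n/(2B)$ is the form factor. Equivalently, $T_n=n^2\sum_{|\bn|=n}c_\bn^2$, where $|\bn|=\sum_bn_b$.

Cut the bond $b=\{1,2\}$, and put $\zeta=e^{i\theta_b}$ and $Y(w)=e^{-w}R(w)\sigma$. By Eq.~(\ref{cut}), the part of $\dot F$ that depends on $\zeta$ is
\begin{equation}
f(\zeta)=\eta\,\partial_w\ln\det(1-\zeta Y)=\sum_{n\ge1}f_n\zeta^n,\qquad f_n=-\tr(\dot YY^{n-1}).
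\end{equation}
Let $\mathcal D=\sum_nn|f_n|^2$. Parseval's identity gives $\av{\mathcal D}=\eta^2\sum_\bn n_b|\bn|^2c_\bn^2e^{-2\eta|\bn|}$. Summing over the bonds, we obtain
\begin{equation}
\eta^2\sum_nnT_ne^{-2\eta n}=B\av{\mathcal D}.
\label{sumrule}
\end{equation}

For every $\eta>0$ we have $\mathcal D\le8\pi^2$. To see this, note that $|\im\ln\det(1-\zeta Y)|<\pi$ for $|\zeta|\le1$. Applying Eq.~(\ref{pick}) to $\pi+i\ln\det(1-\zeta Y)$ gives $|f|\le2\pi$. Now $\pi\mathcal D$ is the area of the image of the unit disc under $f$, counted with multiplicity, and $f$ is rational of degree at most two.

In the setting of Sec.~\ref{Tails} we can say more. Let $G_b^\circ=d\,g_b^\circ$. By Eqs.~(\ref{second}), (\ref{onecut}) and~(\ref{good}), outside a rare event $\re G_b^\circ\ge\kappa^{-6}/2$ and $\|G_b^\circ\|\le3\kappa$. Then
\begin{equation}
1-R^\dagger R=\frac4d\Big(\re G_b^\circ-\frac1dG_b^{\circ\dagger}G_b^\circ\Big)\ge\frac1{\kappa^6d},
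\end{equation}
and consequently
\begin{equation}
\mathcal D\le\frac{4\|\dot Y\|^2}{(1-\|Y\|^2)^2}\le4\kappa^{12}\big(\lambda+2\|\dot G_b^\circ\|\big)^2 .
\end{equation}
The diagonal entries of $\dot G_b^\circ$ differ by small variables from $\gamma_1q_1$ and $\gamma_2q_2$, which are small by Sec.~\ref{Contr}. The off-diagonal entry is small by Eq.~(\ref{second}). Since $\mathcal D$ is bounded, $\av{\mathcal D}=O^*(\nu)=O(\nu^{1-C\varepsilon})$.

If $\nu$ exceeds the threshold of Sec.~\ref{Tails}, this estimate is trivial. After renaming $\varepsilon$, we therefore have $\av{\mathcal D}\le C_\varepsilon\nu^{1-\varepsilon}$ for every $0<\varepsilon<1/4$ and all $\lambda\in[1/d,1]$.

Take $\eta=1/N$ in Eq.~(\ref{sumrule}), so that $\lambda=d/N$ and $\Delta=N/d^2$. The block sums $\bar T_N=\sum_{N/2<n\le N}T_n$ then satisfy $\bar T_N\lesssim d^2N$ for all $N$, and
\begin{equation}
\bar T_N\le C_\varepsilon\Big[d^3\Big(\frac dN\Big)^{1-2\varepsilon}+N^2\Big(\frac{d^2}N\Big)^\varepsilon\ln^6V\Big],\qquad d\le N\le d^2 .
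\label{formfactor}
\end{equation}
Apart from the $\varepsilon$-power and the logarithms, the second term has the size of the GOE ramp $T_n\simeq2n$.

The bond lengths enter only now. As $\ell_b/\mathcal L\le\vartheta/B$, Eq.~(\ref{exact}) gives
\begin{equation}
\Sigma^2(L)\le C_\vartheta\sum_{N=1,2,4,\dots}\bar T_N\min\Big(\frac1{N^2},\frac{L^2}{d^4}\Big).
\end{equation}
The blocks with $N<d$ contribute $O(L^2/d)$, and those with $N>d^2$ contribute $O(1)$. In the intermediate range, the first term of Eq.~(\ref{formfactor}) gives a geometric series with sum $O(L^2/d)$. The second term gives
\begin{equation}
\ln^6V\sum_N\Big(\frac{d^2}N\Big)^\varepsilon\min\Big(1,\frac{N^2L^2}{d^4}\Big)\le C_\varepsilon L^\varepsilon\ln^6V ,
\end{equation}
because the summand decreases geometrically on both sides of $N=d^2/L$. This proves statement (iii).

\section{Conclusions\label{Concl}}

We have turned the non-universality observed in Ref.~\cite{Dietz} into a quantitative law. In the range of statement (i), the number variance of a large Neumann graph exceeds the GOE value $(2/\pi^2)\ln L$ by a diverging factor as soon as $L\gg\sqrt{V\ln V}$. This holds however many bonds the graph has, and it lowers the limit of $V$ levels given in Ref.~\cite{HLKS}. For fully connected graphs the exponent $1/2$ is sharp, and above $L=V^{1/2+\varepsilon}$ the number variance is determined up to constant factors. The scale $V$ of the interlacing argument marks a second crossover, to a Poissonian number variance. Thus for large $V$ the deviation is an excess over the GOE. Its sign is opposite to that of the saturation found numerically for $V=6$, a size at which our bounds are too weak to describe the curve.

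The orbits confined to single bonds suffice to produce the term $L^2/V$, which supports the mechanism proposed in Ref.~\cite{Dietz}. They are not its only source, however. By statement (iv), orbits on $p$ bonds contribute at the same order for every fixed $p$. This is an analytical counterpart of the finding that extracting short orbits does not restore the GOE behavior.

Below $L=\sqrt V$ we have proved rigidity up to the factor $L^\varepsilon\ln^6V$. We have not derived the GOE coefficient $2/\pi^2$ there, nor the short-range statistics, nor the exact constant in front of $L^2/V$.

\end{document}
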